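\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ar}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\capa}{\operatorname{cap}}

\title{Narrow escape from a simply connected domain:\\ the sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Brownian particle with diffusion coefficient $D$ moves in a simply
connected planar domain $\Omega$ of finite area and is reflected at the
boundary until it reaches a closed window $\Gamma$. Let $\omega$ be the
harmonic measure of $\Gamma$ seen from the starting point. For
$0<\omega\le1/2$ we prove that the mean escape time satisfies
$\EE\tau<\frac{|\Omega|}{\pi D}\log\cot\frac{\pi\omega}{4}$. No regularity of
$\Omega$ or $\Gamma$ is assumed. The bound is sharp in every domain: each
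smaller positive value occurs for some starting point and some arc of harmonic
measure $\omega$. With $\varepsilon=\pi\omega$ the logarithm equals
$\log\frac1\varepsilon+2\log2+O(\varepsilon^2)$. Thus the two terms found by
Singer, Schuss and Holcman for the maximal escape time from a disk describe
the worst case in all simply connected domains. The inequality fails for
every $\omega>2/3$. We also give two bounds that hold for windows of any size.
\end{abstract}

\section{Introduction}

A Brownian particle that can leave a planar domain only through a small part
of the boundary stays inside for a long time. The narrow escape problem asks
how long. Holcman and Schuss \cite{HS}, motivated by the motion of receptors
on membranes, showed that the mean first passage time (MFPT) to the window
grows logarithmically as the window shrinks. Because this growth is slow, the
constant that follows the logarithm matters. Singer, Schuss and Holcman
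\cite{SSH} computed it for the unit disk with an absorbing arc of length
$2\varepsilon$. They found
\begin{equation}\label{SSH}
D\,\EE\tau=\log\frac1\varepsilon+\log2+O(\varepsilon)+
\begin{cases}
1/4&\text{from the center},\\
1/8&\text{from a uniform initial point},\\
\log2&\text{from the worst initial point}.
\end{cases}
\end{equation}
They also pointed out that conformal mapping carries the problem over to all
simply connected domains.

Later work has gone in two directions. Refined expansions for smooth domains
with finitely many small windows are given in \cite{PWPK,CF,AKKL} and, most
recently, in \cite{CLNV,DLNN}. Exact solutions were found by Caginalp and Chen
\cite{CC} for the disk with one arc, and by Marshall \cite{Marshall} for
several arcs. The work closest to ours is that of Grebenkov \cite{Grebenkov}.
He expressed the MFPT to an arc in any simply connected domain as an integral
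involving the Riemann map, and showed that the natural small parameter is the
harmonic measure of the window. These results evaluate the MFPT once the
Neumann function or the Riemann map is known. Here we determine how large the
MFPT can be, over all domains, windows and starting points.

The setting is as follows. Let $\Omega$ be a simply connected planar domain of
finite area $|\Omega|$, let $x_0\in\Omega$ be the starting point, and let $f$
map the unit disk $\DD$ conformally onto $\Omega$ with $f(0)=x_0$. A
\emph{window} $\Gamma$ is the part of the boundary (in general, the set of
prime ends) that corresponds under $f$ to a closed subset $E$ of the unit
circle $\TT$. Its harmonic measure is $\omega=m(E)$, where $m$ is arclength
divided by $2\pi$. The reflected motion in $\Omega$ is the image under $f$ of
reflected Brownian motion in $\DD$, with the clock changed so that the
generator is $D\Delta$. For a smooth domain this is the usual process. We
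write $\EE\tau$ for its MFPT from $x_0$ to $\Gamma$.

Our main result is the following. \emph{For every such $\Omega$, $x_0$ and
$\Gamma$ with $0<\omega\le1/2$,
\begin{equation}\label{main}
0<\EE\tau<\frac{|\Omega|}{\pi D}\,\log\cot\frac{\pi\omega}{4}.
\end{equation}
Conversely, given $\Omega$ and $\omega$, every number in this interval is the
MFPT from some point of $\Omega$ to some arc whose harmonic measure from that
point is $\omega$.}

The supremum over starting points and windows of given harmonic measure
therefore does not depend on the shape of the domain. With
$\varepsilon=\pi\omega$ it is
\begin{equation}\label{sup}
\sup\EE\tau=\frac{|\Omega|}{\pi D}\log\cot\frac\varepsilon4
=\frac{|\Omega|}{\pi D}\left[\log\frac1\varepsilon+2\log2
-\frac{\varepsilon^2}{48}+O(\varepsilon^4)\right].
\end{equation}
In particular, the second term of the narrow escape expansion in the
parameter $\varepsilon=\pi\omega$ never exceeds $2\log2$. The last line of
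\eqref{SSH} is recovered in Section~\ref{s:disk}.

Two further bounds need no restriction on the size of the window. If $E$ has
positive logarithmic capacity, then
\begin{equation}\label{capbound}
\EE\tau\le\frac{|\Omega|}{\pi D}\,\log\frac{2}{\capa E},
\end{equation}
and the constant $2$ cannot be lowered in any domain. Also, for all
$0<\omega\le1$,
\begin{equation}\label{allomega}
\EE\tau\le\frac{|\Omega|}{\pi D}\,C(\omega),\qquad
C(\omega)=\log\frac1{\sin(\pi\omega/2)}+\frac14+O\big((1-\omega)^3\big)
\quad\text{as }\omega\to1,
\end{equation}
where $C(\omega)$ is the root of the scalar equation \eqref{Cdef}. The two
terms shown are the exact value at the center of a disk.

Some restriction on $\omega$ is necessary in \eqref{main}: the inequality
fails for every $\omega>2/3$ (Appendix~\ref{a:fail}). We do not decide whether
it holds for $1/2<\omega\le2/3$, and we do not determine the best constant for
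$2/3<\omega<1$. Simple connectivity cannot be dropped either. In the annulus
$1<|x|<L$, the inner circle has harmonic measure $\omega$ from
$|x_0|=L^{1-\omega}$, and the MFPT to it satisfies
$D\,\EE\tau=\frac12L^2\log|x_0|-\frac14(|x_0|^2-1)$. Hence $\EE\tau/|\Omega|$
is unbounded as $L\to\infty$.

The MFPT is the sum of the mean time to reach the boundary and the mean time
that remains afterwards. Estimating the two separately by classical
inequalities gives \eqref{main} with $1/4$ added to the logarithm, which spoils
the second term in \eqref{sup}. The proof has to show that the first
contribution is always compensated in full by a deficit in the second. We
write the second in terms of the local Dirichlet integral of Richter and
Sundberg \cite{RS}, and bound that integral from below by means of an analytic
self-map of the disk. Baernstein's symmetrization theorem \cite{Baernstein}
then eliminates the window. The last step uses a harmonic minorant, in the
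spirit of the proofs of sharp inequalities for conjugate functions
\cite{Pichorides}.

\section{The mixed boundary value problem}

From now on $D=1$. Let $E\subset\TT$ be closed and of positive capacity, and
let $\mu_E$ be its equilibrium measure. The Green function of the complement
of $E$ with pole at infinity is
\begin{equation}\label{gE}
g_E(w)=\log\frac1{\capa E}+\int\log|w-\zeta|\,d\mu_E(\zeta).
\end{equation}
It is nonnegative, harmonic off $E$, and zero on $E$ outside a set of capacity
zero \cite{Ransford}. In $\DD$ it is bounded and is the Poisson integral of
its values on $\TT$. Since $E\subset\TT$, formula \eqref{gE} gives
\begin{equation}\label{inv}
g_E(1/\bar w)=g_E(w)-\log|w|.
\end{equation}

Up to a change of clock, reflected Brownian motion in $\DD$ is Brownian motion
on the Riemann sphere folded by $w\mapsto1/\bar w$. Hence the Green function
of the mixed problem in $\DD$, with absorption on $E$ and pole at $0$, is
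$[g_E(w)+g_E(1/\bar w)]/2\pi$. Multiplying by the Jacobian $|f'|^2$ and
integrating, we obtain
\begin{equation}\label{T}
\EE\tau=T_E(f):=\frac1\pi\int_\DD
\Big(g_E(w)+\frac12\log\frac1{|w|}\Big)|f'(w)|^2\,dA(w).
\end{equation}
For an arc this is the formula of \cite{Grebenkov}. If $f=\sum a_kw^k$, then
\begin{equation}\label{Tsplit}
T_E(f)=\frac1\pi\int_\DD g_E|f'|^2\,dA+\frac14\sum_{k\ge1}|a_k|^2,
\qquad
\frac{|\Omega|}\pi=\Ar(f):=\sum_{k\ge1}k|a_k|^2 .
\end{equation}
Throughout we put
\[
s=\sin\frac{\pi\omega}2,\qquad c=\cos\frac{\pi\omega}2,\qquad
M=\log\cot\frac{\pi\omega}4=\log\frac{1+c}s=\operatorname{artanh}c .
\]
The upper bound in \eqref{main} will be proved in the form
\begin{equation}\label{goal}
T_E(f)<M\Ar(f)\qquad\text{when }0<m(E)=\omega\le\tfrac12,
\end{equation}
for every nonconstant analytic $f$ with $\Ar(f)<\infty$, univalent or not.

\subsection{Reduction to the boundary}\label{s:red}

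Both sides of \eqref{goal} are quadratic in $f$, so we normalize
$\sum_{k\ge1}|a_k|^2=1$. For $l\ge1$ define
\[
F_l(w)=\sum_{k\ge l}a_kw^{k-l},\qquad\text{and let}\qquad
Q=4\sum_{l\ge1}|F_l|^2\quad\text{on }\TT .
\]
The function $Q/4$ is the local Dirichlet integral of $f$ \cite{RS}. For each
integer $n\ge0$,
\[
\frac14\int_\TT\zeta^nQ\,dm=\sum_{k\ge1}k\,a_k\bar a_{k+n}
=\frac1\pi\int_\DD w^n|f'|^2\,dA .
\]
Thus $Q$ is integrable, and $\frac14Q\,dm$ is the sweep of
$\frac1\pi|f'|^2dA$ onto $\TT$ by the Poisson kernel, because the two measures
have the same Fourier coefficients. By \eqref{Tsplit}, for any constant $C$,
\begin{equation}\label{bdry}
4\big[C\Ar(f)-T_E(f)\big]=\int_\TT(C-g_E)\,Q\,dm-1 .
\end{equation}

We need a lower bound for $Q$. Set
\[
Z=2\sum_{l\ge1}\bar a_lF_l .
\]
The series converges in the Hardy space $H^2$, since
$\sum\|F_l\|_{H^2}^2=\Ar(f)$, and $Z(0)=2$. From $F_l-a_l=wF_{l+1}$ we get
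$|F_l-a_l|^2=|F_{l+1}|^2$ on $\TT$. Summation over $l$ gives
\begin{equation}\label{ReZ}
\re Z=1+|F_1|^2\qquad\text{a.e. on }\TT .
\end{equation}
Hence $\re Z>1$ in $\DD$, and
\[
u=1-\frac2Z
\]
is an analytic map of $\DD$ into itself with $u(0)=0$. On $\TT$ we have, by
\eqref{ReZ},
\[
t:=\sqrt{1-|u|^2}=\frac{2|F_1|}{|Z|}.
\]
This is positive a.e., because $F_1$ is a nonzero element of $H^2$.

At almost every point of $\TT$, the sequence $(F_l-\frac12Za_l)_{l\ge1}$ is
orthogonal in $\ell^2$ to the unit vector $(a_l)_{l\ge1}$. Keeping only its
first entry, we find
\[
Q=|Z|^2+\sum_{l\ge1}|2F_l-Za_l|^2\ge|Z|^2+\big(2|F_1|-|Z||a_1|\big)^2 .
\]
With $\beta=|a_1|\in[0,1]$ this reads
\begin{equation}\label{Qlow}
Q\ge\rho(u)\big[1+(t-\beta)^2\big],\qquad\text{where}\quad
\rho(w)=\frac4{|1-w|^2}\ge1 .
\end{equation}
Finally, $1-u$ has positive real part. So $\log(1-u)$ has bounded imaginary
part and belongs to $H^2$, and therefore
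\begin{equation}\label{outer}
\int_\TT\log|1-u|\,dm=0 .
\end{equation}

\subsection{Comparison with a single arc}

Let $0<\omega<1$, and let $I$ be the closed arc of measure $\omega$ centered
at $-1$. Baernstein's theorem \cite[Theorem 5]{Baernstein} states that
circular symmetrization of a domain increases the mean, over each circle
$|w|=r$, of every convex nondecreasing function of its Green function with
pole at $0$ (extended by zero outside the domain). The symmetrization of the
complement of $E$ is the complement of $I$, and on $\TT$ the Green functions
with poles at $0$ and $\infty$ agree. Thus
\begin{equation}\label{Baer}
\int_\TT\Phi(g_E)\,dm\le\int_\TT\Phi(g_I)\,dm
\qquad\text{for convex nondecreasing }\Phi .
\end{equation}
The theorem is needed only for finite unions of arcs. A general $E$ is the
decreasing limit of such unions $E_n$, and $g_{E_n}$ increases to $g_E$ a.e.\
on $\TT$.

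The function $g_I$ is explicit and continuous. In Appendix~\ref{a:arc} we find
that $M-g_I=v(\rho)$ on $\TT$, where
\begin{equation}\label{v}
v(R)=\begin{cases}
M,&1\le R\le c^{-2},\\[4pt]
\displaystyle\int_0^{1/R}\frac{dq}{2\sqrt{(1-q)(c^2-q)}},&R\ge c^{-2},
\end{cases}
\end{equation}
and that
\begin{equation}\label{one}
\int_\TT v(\rho)\,\rho\,dm=1 .
\end{equation}
In particular $g_I\le g_I(1)=M$. Taking $\Phi(h)=\max(h-M,0)$ in \eqref{Baer},
we get $g_E\le M$ a.e.\ on $\TT$.

The function $v$ is positive, continuous and nonincreasing, so
\[
\Lambda(R)=\int_1^Rv(R')\,dR'
\]
is increasing and concave. It grows like $\frac1{2c}\log R$. Let
\[
\Phi(h)=\sup_{R\ge1}\big[\Lambda(R)-(M-h)R\big].
\]
Restricting the supremum to $R\le n$ gives finite convex increasing functions
that increase to $\Phi$. By monotone convergence, \eqref{Baer} holds for this
$\Phi$. By concavity of $\Lambda$, we have
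$\Phi(g_I)=\Lambda(\rho)-v(\rho)\rho$ on $\TT\setminus\{1\}$, which is
integrable. Now integrate the inequality
$(M-g_E)Q\ge\Lambda(Q)-\Phi(g_E)$ and use \eqref{Baer}, \eqref{one} and
\eqref{bdry}. The result is
\begin{equation}\label{nowindow}
4\big[M\Ar(f)-T_E(f)\big]\ge\int_\TT\Lambda(Q)\,dm-\int_\TT\Lambda(\rho)\,dm .
\end{equation}
The right side depends on the window only through $\omega$.

\subsection{The upper bound}

Assume $\omega\le1/2$, and put
\begin{equation}\label{consts}
\delta=\tfrac12\max(0,1-M),\qquad p=\frac{\log2}{2c},\qquad
k(w)=\frac\delta{14}\,(1+15\re w).
\end{equation}
(For $\omega\le0.44$ we have $\delta=0$, and all terms containing $k$
disappear.) In Appendix~\ref{a:min} we verify that
\begin{equation}\label{small}
8\delta<p,\qquad R\,v(R)\ge\frac1{2c}\quad\text{for }R\ge1 .
\end{equation}
We also construct there a harmonic function $H$ in $\DD$ such that
$H+c^{-1}\log|1-w|$ is continuous on the closed disk, and
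\begin{equation}\label{minor}
\begin{aligned}
\Lambda(\rho(w))&=H(w)&&\text{for }w\in\TT\setminus\{1\},\\
\Lambda(\rho(w))&>H(w)+(1-|w|^2)\,k(w)&&\text{for }w\in\DD .
\end{aligned}
\end{equation}

By \eqref{small}, for $R\ge1$ and $0\le\sigma\le1$,
\[
\Lambda\big(R(1+\sigma)\big)-\Lambda(R)\ge\frac{\log(1+\sigma)}{2c}\ge p\sigma .
\]
Combine this with \eqref{Qlow} and \eqref{minor}, recalling that $|u|<1$ a.e.\
on $\TT$. We obtain, a.e.\ on $\TT$,
\begin{equation}\label{point}
\Lambda(Q)>H(u)+k(u)\,t^2+p\,(t-\beta)^2
\ge H(u)+\beta^2\Big(p-\frac{p^2}{p+k(u)}\Big).
\end{equation}
The last step is minimization over $t$, which is legitimate because
$p+k\ge p-\delta>0$.

It remains to integrate \eqref{point}. The function $H(u)+c^{-1}\log|1-u|$ is
bounded and harmonic in $\DD$. With \eqref{outer} this shows that the mean of
$H(u)$ over $\TT$ is $H(0)$. The same holds with the identity map in place of
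$u$, so
\[
\int_\TT H(u)\,dm=H(0)=\int_\TT\Lambda(\rho)\,dm .
\]
Next, $1/(p+k)$ is a convex function of $\re w$, hence subharmonic. Since
$u(0)=0$, Littlewood's subordination principle \cite{Duren} gives
\[
\int_\TT\frac{dm}{p+k(u)}\le\int_\TT\frac{dm}{p+k}
=\Big[(p-\delta)\Big(p+\frac{8\delta}7\Big)\Big]^{-1/2}
=\Big[p^2+\frac\delta7\,(p-8\delta)\Big]^{-1/2}\le\frac1p .
\]
So the last term of \eqref{point} has nonnegative mean, and
$\int\Lambda(Q)\,dm>\int\Lambda(\rho)\,dm$. By \eqref{nowindow} this proves
\eqref{goal}, and with it \eqref{main}.

Inequality \eqref{goal} can be summed over several functions $f_j$. Hence
\eqref{main} also holds on any surface of finite area that is parametrized
conformally by $\DD$ with area element $\sum_j|f_j'|^2dA$. This includes
minimal disks in $\mathbb R^n$.

\subsection{The range of the expected lifetime}\label{s:range}

Fix $\Omega$, a conformal map $f$ onto it, and $0<\omega<1$. For
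$\lambda\in\DD$ let
\[
\phi_\lambda(w)=\frac{w-\lambda}{1-\bar\lambda w},\qquad
f_\lambda=f\circ\phi_\lambda .
\]
Then $T_I(f_\lambda)$ is the MFPT from $f(-\lambda)$ to an arc of harmonic
measure $\omega$. Let $\lambda$ run over $(-1,1)$. A change of variables in
\eqref{Tsplit} gives
\[
T_I(f_\lambda)=\frac1\pi\int_\DD g_I\big(\phi_{-\lambda}(w)\big)|f'(w)|^2\,dA
+\frac14\sum_{k\ge1}|a_k(\lambda)|^2,
\]
where $a_k(\lambda)$ are the Taylor coefficients of $f_\lambda$.

By dominated convergence, the first term is continuous in $\lambda$ and tends
to $g_I(\pm1)|\Omega|/\pi$ as $\lambda\to\pm1$. For $k\ge1$, each
$a_k(\lambda)$ is continuous and tends to $0$, because the area of
$f_\lambda(\{|w|<\frac12\})$ tends to $0$. Moreover,
$\sum_{k\ge n}|a_k(\lambda)|^2\le|\Omega|/(\pi n)$ for all $\lambda$. So the
second term is continuous and tends to $0$.

Since $g_I(-1)=0$ and $g_I(1)=M$, the MFPT takes every value between $0$ and
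$M|\Omega|/\pi$. This proves the converse part of the main result and
\eqref{sup}.

\subsection{The disk}\label{s:disk}

By \eqref{inv}, $\partial g_E/\partial r=1/2$ on $\TT\setminus E$. Hence the
MFPT from a point $\lambda$ of the unit disk to the window $E$ is
\begin{equation}\label{disk}
g_E(\lambda)+\frac{1-|\lambda|^2}4,
\end{equation}
since this function is bounded, has Laplacian $-1$, and satisfies both
boundary conditions. For an arc it is the solution of \cite{CC}. Its value at
the center is $g_E(0)+\frac14$, and its average is $g_E(0)+\frac18$. By
\eqref{Baer}, $g_E(0)\le g_I(0)=\log(1/s)$. By \eqref{Tsplit} and the mean
value property, \eqref{disk} equals $T_E(\phi_\lambda)$, and
$\Ar(\phi_\lambda)=1$. So \eqref{goal} bounds it by $M$.

Thus, for any closed window of length $2\varepsilon\le\pi$, the three times in
\eqref{SSH} are at most
\[
\log\frac1{\sin(\varepsilon/2)}+\frac14,\qquad
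\log\frac1{\sin(\varepsilon/2)}+\frac18,\qquad
\log\cot\frac\varepsilon4 .
\]
Equality holds for an arc, with the worst initial point on the boundary
opposite the window.

\subsection{Windows of any size}

To prove \eqref{capbound}, first let $f$ be a polynomial. The function
\[
\Psi(\zeta)=\frac1\pi\int_\DD
\Big(\log|w-\zeta|+\frac12\log\frac1{|w|}\Big)|f'|^2\,dA
\]
is then continuous on $\TT$. By \eqref{gE},
\begin{equation}\label{TPsi}
T_E(f)=\Ar(f)\log\frac1{\capa E}+\int\Psi\,d\mu_E .
\end{equation}
An arc $J$ of measure $\omega\le1/2$ has capacity $s$, so \eqref{goal} gives
$\int\Psi\,d\mu_J\le\Ar(f)\log(1+c)$. Shrinking $J$ to a point shows that
$\Psi\le\Ar(f)\log2$ on $\TT$. Now \eqref{TPsi} yields
$T_E(f)\le\Ar(f)\log(2/\capa E)$. This extends to all $f$ by taking Taylor
polynomials in \eqref{Tsplit}, because $g_E$ is bounded. The constant $2$ is
best possible by Section~\ref{s:range}, since $\log(2/s)-M\to0$ as
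$\omega\to0$.

For $\omega=1$, \eqref{Tsplit} gives \eqref{allomega} with the classical
constant $C(1)=1/4$. For $0<\omega<1$, define $C=C(\omega)>M$ by
\begin{equation}\label{Cdef}
\int_\TT\log\big[4(C-g_I)\big]\,dm=0 .
\end{equation}
The left side is continuous and increases to infinity with $C$. At $C=M$ it
equals $\int\log[v(\rho)\rho]\,dm$, which is negative by \eqref{one} and
Jensen's inequality. So the root exists and is unique, and $C\ge1/4$.

Normalize $f$ as in Section~\ref{s:red}. Jensen's inequality, \eqref{Qlow} and
\eqref{outer} give
\[
\log\int_\TT(C-g_E)\,Q\,dm\ge\int_\TT\log\big[4(C-g_E)\big]\,dm\ge0 .
\]
The last inequality is \eqref{Baer} for $\Phi(h)=-\log(C-h)$, continued
linearly for $h>M$. By \eqref{bdry}, $T_E(f)\le C\Ar(f)$.

As $\omega\to1$, the boundary values of $g_I$ are supported on an arc of
measure $1-\omega$ and are at most $M=O(1-\omega)$. Their mean is
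$\log(1/s)=O((1-\omega)^2)$. Hence \eqref{Cdef} reads
$\log4C=C^{-1}\log(1/s)+O((1-\omega)^3)$, which gives the expansion in
\eqref{allomega}.

\appendix

\section{The Green function of an arc}\label{a:arc}

Let $0<\omega<1$. The Green function of the arc $I$ is (see
\cite{CC,Grebenkov})
\[
g_I(w)=\log\frac{\big|1+w+\sqrt{1+2w\cos\pi\omega+w^2}\big|}{2s},
\qquad w\in\DD .
\]
We pass to the right half-plane by
\[
\xi=x+iy=\frac{1+w}{1-w},\qquad\text{so that}\qquad\rho=|1+\xi|^2 .
\]
Then $M-g_I=\re V$, where
\begin{equation}\label{V}
V(\xi)=\log(1+c)+\log(1+\xi)-\log\Big(\xi+\sqrt{c^2\xi^2+s^2}\Big),
\end{equation}
with principal branches. The function $V$ is continuous on the closed
half-plane, and
\begin{equation}\label{Vinf}
V(\xi)=\frac1\xi-\frac1{2c\,\xi^2}+O(|\xi|^{-3})\qquad\text{as }\xi\to\infty .
\end{equation}

On the imaginary axis $\rho=1+y^2$. If $|y|\le s/c$, that is
$\rho\le c^{-2}$, then $|iy+\sqrt{s^2-c^2y^2}|^2=s^2\rho$, so $\re V=M$. If
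$|y|\ge s/c$, then with $q=1/\rho$,
\[
\re V(iy)=\log\frac{1+c}{\sqrt{1-q}+\sqrt{c^2-q}} .
\]
This vanishes at $q=0$, and differentiation in $q$ gives \eqref{v}. Expanding
the integrand of \eqref{v}, we get
\begin{equation}\label{series}
R\,v(R)=\frac1{2c}+\frac{1+c^2}{8c^3}\,q+\cdots,\qquad q=\frac1R<c^2,
\end{equation}
a power series with positive coefficients.

Finally, $dm=dy/(\pi\rho)$. By Cauchy's theorem on a large half-disk and
\eqref{Vinf},
\[
\int_\TT v(\rho)\rho\,dm=\frac1\pi\int_{-\infty}^\infty\re V(iy)\,dy
=\lim_{L\to\infty}\frac1\pi\re\int_{-\pi/2}^{\pi/2}
V(Le^{i\theta})\,Le^{i\theta}\,d\theta=1,
\]
which is \eqref{one}.

\section{The harmonic minorant}\label{a:min}

Here $\omega\le1/2$, so $s\le1/\sqrt2\le c$ and
$M\ge\log(1+\sqrt2)>0.8813$.

\paragraph{The constants.}
We have $\delta<0.05935$, so $c^3\delta<0.021$ at $c=1/\sqrt2$. As long as
$\delta>0$,
\[
\frac d{dc}\log(c^3\delta)=\frac3c-\frac1{2\delta(1-c^2)}
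\le3\sqrt2-\frac1\delta<0 .
\]
Hence $c^3\delta<0.021$ in the whole range. It follows that
$16c\delta\le32c^3\delta<0.672<\log2$, which is $8\delta<p$. It also follows
that
\begin{equation}\label{num}
\frac{62}7\,\delta<\frac{0.186}{c^3}<\frac{3}{16c^3}\le\frac{1+c^2}{8c^3}.
\end{equation}
The bound $Rv(R)\ge1/(2c)$ holds by \eqref{series} for $R>c^{-2}$, and because
$M>1/\sqrt2\ge1/(2c)$ for $R\le c^{-2}$. This proves \eqref{small}.

\paragraph{Definition of $H$.}
Regarding functions of $w$ as functions of $\xi$, put
\[
H=2\re\int_0^\xi\big(1-\eta V(\eta)\big)\,d\eta,\qquad
K=\Lambda\big(|1+\xi|^2\big)-H .
\]
On the imaginary axis,
\[
\frac{dH}{dy}=2y\,\re V(iy)=2y\,v(1+y^2)=\frac d{dy}\Lambda(1+y^2).
\]
Since $K=0$ at $\xi=0$, it vanishes on the whole axis.

By \eqref{Vinf} and \eqref{series}, each of $H$ and $\Lambda(|1+\xi|^2)$ has
the form $c^{-1}\log|\xi|+\text{const}+o(1)$ as $\xi\to\infty$. Hence
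$H+c^{-1}\log|1-w|$ and $K$ are continuous on the closed disk, and $K=0$ on
$\TT$. To complete the proof of \eqref{minor} we must show that
\[
U=K-(1-|w|^2)\,k
\]
is positive in $\DD$. We treat separately the set
$S=\{x>0,\ |1+\xi|\le1/c\}$, which is adjacent to the window, and the rest of
the disk.

\paragraph{Near the window.}
Let
\[
r=\re\frac1{1+\xi}=\frac{1-\re w}2\in[0,1].
\]
We claim that
\begin{equation}\label{xiV}
\re\big(\xi V(\xi)\big)\ge\tfrac25(1-r)\qquad\text{for }x\ge0 .
\end{equation}
Both sides are bounded, harmonic and even in $y$, so it suffices to check
$\xi=iy$ with $y>0$. There $1-r=\sigma^2$, where $\sigma=y/\sqrt{1+y^2}$. For
$y\le s/c$, \eqref{V} gives
\[
\re\big(iyV(iy)\big)=y\Big(\arcsin\frac\sigma s-\arcsin\sigma\Big)
\ge y\sigma\Big(\frac1s-1\Big)\ge(\sqrt2-1)\sigma^2 .
\]
For $y\ge s/c$ it gives $\re(iyV(iy))=y\arctan(1/y)\ge\sigma^2$. This proves
\eqref{xiV}.

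In $S$ we have $v(\rho)=M$, so
\[
\frac{\partial K}{\partial x}=2(1+x)M-2+2\re(\xi V)
\ge-4\delta+2Mx+\tfrac45(1-r).
\]
Integrate along the horizontal segment from $iy$ to a point $x+iy$ of $S$.
The segment lies in $\overline S$, and $|\partial r/\partial x|\le1$ on it.
With $r$ now evaluated at the endpoint, we obtain
\begin{equation}\label{Klow}
\frac Kx\ge-4\delta+\Big(M-\frac25\Big)x+\frac45(1-r).
\end{equation}

On the other hand, $1-|w|^2=4xr/(1+x)$ and $k=\frac\delta7(8-15r)$. The
function $4rk$ is at least $-4\delta$. It is concave in $r$, so it lies below
its tangent at $r=1$. Hence
\begin{equation}\label{kup}
\frac{(1-|w|^2)\,k}x=\frac{4rk}{1+x}\le4rk+4\delta x
\le-4\delta+4\delta x+\frac{88\delta}7(1-r).
\end{equation}
Since $4\delta<0.24<M-\frac25$ and $\frac{88}7\delta<\frac45$, comparison of
\eqref{Klow} with \eqref{kup} shows that $U>0$ in $S$.

\paragraph{Away from the window.}
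Outside $S$ we compute Laplacians in the variable $w$. We have
$|d\xi/dw|^2=\rho^2/4$ and
$\Delta_\xi\Lambda(\rho)=4\frac d{d\rho}[\rho v(\rho)]$. With $q=1/\rho$,
\eqref{series} gives
\[
\Delta K=\rho^2\frac d{d\rho}\big[\rho v(\rho)\big]
=-\frac d{dq}\big[\rho v(\rho)\big]\le-\frac{1+c^2}{8c^3}.
\]
Also
\[
-\Delta\big[(1-|w|^2)k\big]=\frac\delta{14}(4+120\re w)\le\frac{62}7\,\delta .
\]
By \eqref{num}, $U$ is strictly superharmonic in the open set
$\DD\setminus S$. It is continuous on the closure of this set and nonnegative
on its boundary. By the minimum principle $U>0$ there too, and \eqref{minor}
is proved.

\section{Failure for large windows}\label{a:fail}

For $\omega=1$ the right side of \eqref{main} is zero. Let $2/3<\omega<1$, so
that $0<c<1/2$. By \eqref{T} and \eqref{V},
\[
\pi\big[M\Ar(f)-T_I(f)\big]=\int_{x>0}W\,\Big|\frac{df}{d\xi}\Big|^2dA(\xi),
\qquad W=\frac12\log|1-\xi^{-2}|-\re P,
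\]
where
\[
P(\xi)=\log\frac{\xi+\sqrt{c^2\xi^2+s^2}}{(1+c)\,\xi}
=\frac{1-c}{2c\,\xi^2}+O(|\xi|^{-4}).
\]

We first integrate $W$ over the half-disk $B_L=\{x>0,\ |\xi|<L\}$, $L>1$. The
angular mean of $\frac12\log|1-\xi^{-2}|$ is $\max(0,-\log|\xi|)$, so this
term contributes $\pi/4$. For the other term, apply Stokes' formula to
$(\xi+\bar\xi)P$, which vanishes on the imaginary axis:
\[
\int_{B_L}P\,dA=\frac12\int_{-\pi/2}^{\pi/2}
P(Le^{i\theta})\,L^2(1+e^{2i\theta})\,d\theta
\longrightarrow\frac{\pi(1-c)}{4c}.
\]
Therefore
\begin{equation}\label{PV}
\lim_{L\to\infty}\int_{B_L}W\,dA=\frac\pi4\Big(2-\frac1c\Big)<0 .
\end{equation}

Now define $f$ by
\[
\frac{df}{d\xi}=(1+\xi)^{-\eta}(1+\kappa\xi)^{-2},\qquad0<\eta<1,\quad\kappa>0 .
\]
The variable $\xi/(1+\kappa\xi)$ ranges over a disk. The derivative of $f$
with respect to it is $(1+\xi)^{-\eta}$, which is bounded and has positive
real part. So $f$ is bounded, and it is univalent by the Noshiro--Warschawski
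criterion \cite{Duren}. As $\kappa\to0$, dominated convergence gives
\[
\int_{x>0}W\,\Big|\frac{df}{d\xi}\Big|^2dA\longrightarrow
\int_{x>0}W\,|1+\xi|^{-2\eta}\,dA .
\]

The last integral tends to the limit \eqref{PV} as $\eta\to0$. To see this,
let $W_0=-\re\frac1{2c\xi^2}$ for $|\xi|>1$ and $W_0=0$ otherwise. The angular
means of $W_0$ vanish. The difference $W-W_0$ is integrable, and its integral
is \eqref{PV}. The contribution of $W_0$ is $O(\eta)$, because
$\int W_0|\xi|^{-2\eta}dA=0$ and
$\big||1+\xi|^{-2\eta}-|\xi|^{-2\eta}\big|\le2\eta/|\xi|$ for $|\xi|>1$.

Choosing first $\eta$ and then $\kappa$ small, we obtain a bounded simply
connected domain, a starting point and an arc of harmonic measure $\omega$ for
which $\EE\tau>M|\Omega|/\pi$.

\end{document}
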